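# A short proof of the classification of postcritically finite unicritical polynomials over CM fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano determined all $c$ in CM fields for which $z^d+c$ is postcritically finite. We give a short proof whose only arithmetic tool is Kronecker's theorem. The hard case $d=2$ is reduced to two circles by the identity $(r^2-1)(s^2-1)=(rs-1)^2-(r-s)^2$, applied to $r=|c|$ and $s=|c+1|$. The same identity classifies, up to conjugacy, all postcritically finite unicritical polynomials over CM fields, monic or not.

## 1. Introduction

Fix $d\ge2$. For $c\in\mathbb C$ put
$$z_0=0,\qquad z_{n+1}=z_n^d+c.$$
Call $c$ *postcritically finite* (PCF) if the set $\{z_n\}$ is finite. A *CM field* is a totally imaginary quadratic extension of a totally real number field. All number fields are regarded as subfields of $\mathbb C$.

**Theorem 1** (Sano [S, Theorem 1.1]). *The PCF parameters that lie in a CM field are exactly the following.*

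- *For $d=2$: the numbers $0,-1,-2,i,-i$.*
- *For $d\ge3$: the number $0$, the solutions of $c^{d-1}=-1$, and, when $d\equiv0,1\pmod 6$, the solutions of $c^{d-1}=e^{\pm2\pi i/3}$.*

**Previous work.** Noytaptim and Petsche [NP] classified the totally real PCF parameters. Buff and Koch [BK] reproved their quadratic case using Kronecker's theorem. Ferraguti and Pagano [FP, Theorem 4.2] treated quadratic fields. Ingram and Mello [IM] and Zhang [Z] proved finiteness theorems, without explicit lists, over cyclotomic and abelian closures of number fields.

To my knowledge, Sano's is the only previous proof of Theorem 1. It is short for $d\ge3$. For $d=2$ it splits into cases according to the preperiod and period of the critical orbit, and it uses:

- Goksel's theorem on units in critical orbits;
- a decomposition of small CM units as sums of two roots of unity;
- the Lam–Leung theorem on vanishing sums of roots of unity;
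- tables of averages computed with Ramanujan sums;
- irreducibility theorems of Goksel and of Buff, Epstein and Koch;
- the totally real classification.

**What is new.** The proof below uses none of these six ingredients and never considers the period or preperiod. They are replaced by Lemma 2(b), a Kronecker-type statement about $\alpha(\alpha+1)$, and by the single formula (3). Sections 2–4 contain the complete proof for all $d$, and no result of [S] is assumed.

The remaining steps are condensed versions of known arguments. Lemma 1 is a form of the standard escape bound (see [B] and [S, Lemmas 3.2, 3.3 and 4.1]). Lemma 2(a) and its use for $d\ge3$ are as in [S]. Lemma 3 merges the computations of [S, Proposition 3.4 and Lemma 4.5].

Section 5 is not needed for Theorem 1. It proves a stronger classification, which appears to be new, in which only $c^{d-1}$ is required to lie in a CM field.

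## 2. Standard facts and notation

Unless qualified, "conjugate" means Galois conjugate over $\mathbb Q$.

**(K)** *Kronecker's theorem* [K]. A nonzero algebraic integer whose conjugates all lie in the closed unit disc is a root of unity. In particular, an algebraic integer whose conjugates all lie in $[-1,1]$ is $0$ or $\pm1$.

**(C)** A CM field $F$ is stable under complex conjugation, and $\sigma(\bar\alpha)=\overline{\sigma(\alpha)}$ for every $\alpha\in F$ and every embedding $\sigma:F\to\mathbb C$. Indeed, $F=F^+(\theta)$ with $F^+$ totally real and $\theta^2\in F^+$ totally negative, so every embedding sends $F^+$ into $\mathbb R$ and $\theta$ into $i\mathbb R$.

Hence, if $\alpha\in F$ is an algebraic integer, then $|\alpha|^2$ is an algebraic integer of $F$ and
$$\sigma(|\alpha|^2)=|\sigma(\alpha)|^2 .$$
If moreover $|\alpha|=1$, then $\alpha$ is a root of unity by (K).

**(P)** A PCF parameter is an algebraic integer, and its conjugates are PCF. This is because a relation $z_m=z_n$ with $m>n$ is a monic equation for $c$ over $\mathbb Z$. A positive real $c$ is not PCF, since then $z_n$ is strictly increasing.

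We write $t=c^{d-1}$. For $c\ne0$ we also use the rescaled orbit $w_n=z_n/c$, as in [B]. It satisfies
$$w_0=0,\qquad w_1=1,\qquad w_2=1+t,\qquad w_{n+1}=1+t\,w_n^d .$$

## 3. Three lemmas

**Lemma 1.** *Let $c\neq0$ be PCF and put $M=\max_n|z_n|$. Then*
$$M^d\le M+|c|. \tag{1}$$
*Moreover $M^{d-1}<2$, unless $d$ is even and $t=-2$.*

*Proof.* Inequality (1) follows from $z_n^d=z_{n+1}-c$. Since $|c|=|z_1|\le M$, it gives $M^{d-1}\le 1+|c|/M\le2$.

Suppose $M^{d-1}=2$. Then $M=|c|$, so $|t|=2$ and $|w_n|\le1$ for all $n$. From $|1+t|\le1$ we get $t=-2$. Then $w_3=1-2(-1)^d$, so $d$ is even. ∎

**Lemma 2.** *Let $\alpha\ne0$ be an algebraic integer in a CM field.*

*(a) If all conjugates of $\alpha$ have modulus less than $\sqrt2$, then $\alpha$ is a root of unity.*

*(b) If all conjugates of $\alpha(\alpha+1)$ have modulus less than $2$, then $\alpha$ is a root of unity, or $\alpha+1$ is a root of unity, or $\alpha^2+\alpha=1$.*

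*Proof.* (a) By (C), all conjugates of the algebraic integer $|\alpha|^2-1$ lie in $(-1,1)$. So $|\alpha|=1$ by (K), and $\alpha$ is a root of unity.

(b) We may assume $\alpha\neq-1$. Put $r=|\alpha|$ and $s=|\alpha+1|$, and consider the algebraic integer
$$\beta=(r^2-1)(s^2-1)=(rs-1)^2-(r-s)^2. \tag{2}$$
We have $0<rs<2$ by hypothesis, and $|r-s|\le1$ by the triangle inequality. Thus $-1\le\beta<1$. By (C), each conjugate of $\beta$ is obtained in the same way from a conjugate of $\alpha$, so it also lies in $[-1,1)$. By (K), $\beta=0$ or $\beta=-1$.

If $\beta=0$, then $r=1$ or $s=1$, so $\alpha$ or $\alpha+1$ is a root of unity.

If $\beta=-1$, then $rs=1$ and $|r-s|=1$. Equality in the triangle inequality means that $\alpha$ and $\alpha+1$ are real and of the same sign. Hence $\alpha(\alpha+1)=rs=1$. ∎

**Lemma 3.** *Suppose $t=c^{d-1}$ is a root of unity of order $N$. Then $c$ is PCF if and only if*

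- *$N=2$, or*
- *$N=3$ and $d\equiv0,1\pmod6$, or*
- *$N=4$ and $d=2$.*

*Proof.* By (P) we may replace $c$ by a conjugate and assume $t=e^{2\pi i/N}$. Since $|c|=1$, we have $|w_n|=|z_n|$. If $c$ is PCF, then (1) reads $M(M^{d-1}-1)\le1$. This forces $M<\sqrt3$, and it forces $M<\sqrt2$ when $d\ge3$. As $|w_2|=2|\cos(\pi/N)|$, only four cases remain.

*Case $N=2$.* Here $w_2=0$, so $c$ is PCF.

*Case $N=3$.* Put $\eta=e^{\pi i/3}$. Then $t=\eta^2$, $w_2=\eta$ and $w_3=1+\eta^{d+2}$. Consider $d$ modulo $6$.

- If $d\equiv0$ then $w_3=w_2$, and if $d\equiv1$ then $w_3=0$. In both cases $c$ is PCF.
- If $d\equiv2$ then $w_3=\eta^{-1}$ and $w_4=2$. If $d\equiv3,4,5$ then $|w_3|\ge\sqrt3$. In these cases $c$ is not PCF.

*Case $N=4$, $d=2$.* The orbit is $0\mapsto i\mapsto i-1\mapsto-i\mapsto i-1$, so $c$ is PCF.

*Case $N=5$, $d=2$.* Here $z_3=c+c^2+2c^3+c^4=c^3-1$ has modulus $2\sin(2\pi/5)>\sqrt3$, so $c$ is not PCF. ∎

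## 4. Proof of Theorem 1

The parameter $0$ is PCF. So is $-2$ when $d=2$, with orbit $0\mapsto-2\mapsto2\mapsto2$. By Lemma 3, the other listed parameters are exactly the roots of unity that are PCF. Every listed parameter lies in a cyclotomic field $\mathbb Q(e^{2\pi i/k})$ with $k\geq 3$, which is CM.

Now let $c\ne0$ be a PCF parameter in a CM field, with $c\neq-2$ if $d=2$. It remains to show that $c$ is a root of unity. The conjugates of $c$ satisfy the same hypotheses.

**Degree $d\ge3$.** By Lemma 1, $|c|^{d-1}\le2$, with strict inequality if $d=3$. So $|c|<\sqrt2$, and likewise for every conjugate. Lemma 2(a) applies.

**Degree $d=2$.** By Lemma 1, all conjugates of all $z_n$ have modulus less than $2$. Since $z_2=c(c+1)$, Lemma 2(b) applies to $c$. We cannot have $c^2+c=1$, because $c$ would then have the positive conjugate $(\sqrt5-1)/2$. So we may assume that $u=c+1$ is a root of unity.

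Put $x=|c|^2<4$ and $T=u+\bar u=2-x$. We have $z_2=cu$ and $z_3=c(1+cu^2)=c(1-u^2+u^3)$. Also
$$|1-u^2+u^3|^2=3-T-(T^2-2)+(T^3-3T)=1+(1-T)(4-T^2).$$
Substituting $T=2-x$ gives
$$|z_3|^2=x+x^2(x-1)(4-x). \tag{3}$$
If $x\ge2$, then $|z_3|^2\ge x+(4-x)=4$, which is impossible. So $|c|<\sqrt2$. The same argument applies to every conjugate of $c$, and Lemma 2(a) shows that $c$ is a root of unity. ∎

**Remark.** The only property of CM fields used is that complex conjugation preserves the field and commutes with its embeddings. This also holds for every abelian number field. So the same list gives the PCF parameters in $\mathbb Q^{\mathrm{ab}}$, which is [S, Corollary 1.3], without appeal to the Kronecker–Weber theorem.

## 5. A stronger classification

The number $t=c^{d-1}$ is a complete invariant of the affine conjugacy class of $z^d+c$ (see [M]). A unicritical polynomial $A(z-b)^d+B$ with coefficients in a field $F\subset\mathbb C$ has $t=A(B-b)^{d-1}\in F$, but $c$ need not lie in $F$. For example, $1-2z^4$ is postcritically finite and defined over $\mathbb Q$, yet its class does not appear in Theorem 1. Lemma 2(b) also settles this more general problem.

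**Theorem 2.** *Suppose $t=c^{d-1}$ lies in a CM field. Then $c$ is PCF if and only if one of the following holds:*

1. *$(1+t)^d=1$;*
2. *$t=-1$;*
3. *$d\equiv1\pmod 6$ and $t=e^{\pm2\pi i/3}$;*
4. *$d=2$ and $t=\pm i$.*

*These give $d+3$ affine conjugacy classes if $d=2$ or $d\equiv1\pmod6$, and $d+1$ classes otherwise.*

*Proof.* In case 1 we have $z_3=z_2$. The other cases are PCF by Lemma 3. That lemma also gives the converse when $t$ is a root of unity, since $N=3$ with $6\mid d$ falls under case 1.

So put $u=1+t$, and suppose for a contradiction that $c$ is PCF, $|t|\ne1$ and $u^d\ne1$. These hypotheses pass to conjugates. The last one excludes $c=0$ and the exceptional case of Lemma 1. Therefore
$$|t|\,|w_n|^{d-1}<2\qquad\text{for all } n. \tag{4}$$
Taking $n=1$ gives $|t|<2$. Hence $|tw_n|<2$ for all $n$, whether or not $|w_n|\le1$. The same bounds hold for all conjugates.

*Claim: $|w_n|=1$ for all $n\ge1$.*

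Otherwise take the least $n\ge1$ with $|w_{n+1}|\ne1$. Then $w_1,\dots,w_n\in\mathbb Z[t]$ are roots of unity by (C). Put $\alpha=tw_n^d$, so that $\alpha+1=w_{n+1}$. Neither $\alpha$ nor $\alpha+1$ has modulus $1$, and all conjugates of $\alpha(\alpha+1)$ have modulus less than $2$. By Lemma 2(b), $\alpha^2+\alpha=1$.

After passing to a conjugate, we may assume $\alpha=1/\varphi$, where $\varphi=(1+\sqrt5)/2$. Then $|t|=1/\varphi$ and $w_{n+1}=\varphi$, so (4) gives $d\le3$. Also $n\ge2$, since otherwise $t=\alpha>0$ and the sequence $(w_k)$ would be strictly increasing. It follows that $|u|=1$ and $|w_3|\in\{1,\varphi\}$.

Now $|u-1|=1/\varphi=2\sin(\pi/10)$, so $u=e^{\pm\pi i/5}$ and $t=u^3/\varphi$. Thus
$$w_3=1+tu^d=1-u^{d-2}/\varphi .$$
This has modulus $\varphi^{-2}$ if $d=2$ and $\varphi^{-1}$ if $d=3$. The contradiction proves the claim.

By the claim, each $w_n$ with $n\ge2$ lies on both circles $|w|=1$ and $|w-1|=|t|$. So it equals $u$ or $\bar u$. Neither of these has $d$-th power $1$, so $w_{n+1}=1+tw_n^d\ne u$ for $n\ge2$. Hence $w_3=w_4=\bar u$, that is,
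$$1+tu^d=1+t\bar u^{\,d}=\bar u .$$
So $u^d$ is real, and therefore $u^d=-1$. Then $\bar u=1-t=2-u$. Since $|u|=1$, this forces $u=1$, contradicting $u^d\ne1$. ∎
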